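\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ass}{\coloneqq}

\title{Minimum Venn diagrams exist for all large $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An \emph{$n$-Venn diagram} is a family of $n$ simple closed curves in the plane, with finitely many intersection points, for which each of the $2^n$ inside/outside patterns occurs in exactly one region.
Bultena and Ruskey showed in 1998 that such a diagram has at least $L_n\ass\lceil\frac{2^n-2}{n-1}\rceil$ crossings, and conjectured that this bound is always attained.
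Diagrams with $L_n$ crossings, called \emph{minimum} Venn diagrams, have so far been found only for $n\le 7$.
Recently, Brenner, Gregor, M\"utze and Verciani constructed diagrams with $(1+o(1))L_n$ crossings when $n$ is a power of~2, and with at most $(2+o(1))L_n$ crossings in general.
We prove that for every sufficiently large~$n$ there is an $n$-Venn diagram with exactly $L_n$ crossings.
The duals of our diagrams are assembled from isometric paths between antipodal vertices of the hypercube.
We find these paths in a small linear quotient of the hypercube, and we remove the resulting divisibility obstacles by an absorbing argument.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$n$-Venn diagram} is a family of $n$ simple closed curves in the plane that have finitely many intersection points and that cut the plane into $2^n$ regions, such that for every subfamily exactly one region lies inside the curves of this subfamily and outside all others.
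A point that lies on two or more curves is a \emph{crossing}.
It is counted once, no matter how many curves pass through it, and some pairs of these curves may touch there without changing sides.
If no point lies on three curves, then the diagram is \emph{simple}.

Diagrams with any number of curves were described by Venn~\cite{Ven80}, and much of the later work asks for diagrams with additional properties; see the survey of Ruskey and Weston~\cite{RW05}.
For example, Griggs, Killian and Savage~\cite{GKS04} found rotationally symmetric diagrams for every prime number of curves, and Dzoba~\cite{Dzo26} recently presented simple symmetric ones with 17, 19 and 23 curves.
The property studied here is that of having few crossings.

\subsection{Minimizing the number of crossings}

Let $n\ge 2$.
By Euler's formula, the $F$ crossings of an $n$-Venn diagram divide its curves into $2^n+F-2$ arcs.
A single curve consists of at most $F$ arcs, so $2^n+F-2\le nF$, that is,
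\[ F\ge L_n\ass\left\lceil\frac{2^n-2}{n-1}\right\rceil. \]
This bound is due to Bultena and Ruskey~\cite{BR98}, and a diagram that attains it is a \emph{minimum} Venn diagram.
They gave examples for $n\le 7$ and conjectured that there are examples for all~$n$.
They also constructed diagrams with $\binom{n}{\lfloor n/2\rfloor}=\Theta(\sqrt{n})L_n$ crossings, and showed that this is optimal in the class of monotone diagrams.

The best previous upper bounds are those of Brenner, Gregor, M\"utze and Verciani~\cite{BGMV26}.
For $n=2^k\ge 16$ they constructed an $n$-Venn diagram with
\[ \left(1+\frac{33}{8n}-\frac{2}{2^{n/2}}-\frac{2n}{2^n}\right)\frac{2^n}{n}=L_n+\left(\frac{25}{8}+o(1)\right)\frac{2^n}{n^2} \]
crossings.
For the other values of~$n$ they add curves one by one, doubling the number of crossings each time.
The ratio to~$L_n$ then grows to $2+o(1)$ just below the next power of~2.

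\subsection{Our results}

We prove the conjecture of Bultena and Ruskey for all but finitely many~$n$.

\begin{theorem}
\label{thm:main}
There is an integer~$n_0$ such that for every $n\ge n_0$ there is an $n$-Venn diagram with exactly $L_n=\lceil\frac{2^n-2}{n-1}\rceil$ crossings.
\end{theorem}

For large~$n$, this removes both the error term and the factor~2 from the bounds in~\cite{BGMV26}.
The value of~$n_0$ that our proof yields is very large, and we obtain nothing new for small cases such as $n=8$.

If $n-1$ divides $2^n-2$, then a minimum diagram satisfies $2^n+F-2=nF$, so each of its curves consists of $F$ arcs.
This divisibility holds for $n=2\cdot 3^k+1$, because $3^k$ divides $4^{3^k}-1$.

\begin{corollary}
For infinitely many~$n$ there is an $n$-Venn diagram in which every curve passes through every crossing.
\end{corollary}

\subsection{Duals of Venn diagrams}

As in~\cite{BGMV26}, we construct the dual graph of the diagram.
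Let $[n]\ass\{1,\dots,n\}$, and let $e_1,\dots,e_n$ be the unit vectors of~$\Z_2^n$.
The \emph{hypercube}~$Q_n$ has vertex set~$\Z_2^n$, and its edges of \emph{direction}~$j$ are the pairs $\{x,x+e_j\}$.
A \emph{half-cube} is one of the $2n$ sets obtained by prescribing the value of one coordinate.
We use the following standard criterion.

\begin{lemma}
\label{lem:dual}
Let $n\ge 2$, and let $H$ be a planar spanning subgraph of~$Q_n$ in which every half-cube induces a connected subgraph.
Then there is an $n$-Venn diagram with exactly $|E(H)|-2^n+2$ crossings.
\end{lemma}

\begin{proof}
The graph~$H$ is connected, since half-cubes for different coordinates intersect.
Draw it in the plane, and let $H^*$ be its dual.
The edges of direction~$j$ form a minimal edge cut of~$H$.
Hence their duals form a cycle in~$H^*$, which separates the vertices with $x_j=0$ from those with $x_j=1$.
These $n$ cycles partition the edges of~$H^*$, and each face of~$H^*$ contains exactly one vertex of~$Q_n$, so they form an $n$-Venn diagram.
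The boundary of every face of~$H$ contains a cycle, and thus edges of at least two directions.
So the crossings correspond to the faces of~$H$, which are counted by Euler's formula.
\end{proof}

\subsection{Proof ideas}

We take two ideas from~\cite{BGMV26}: to build the dual graph from isometric cycles of length~$2n$, and to fill the hypercube with translates under a linear subspace, which goes back to Ramras~\cite{Ram92}.
In~\cite{BGMV26} the cycles are disjoint, which forces $n$ to be a power of~2, and they are connected by additional edges.
We instead let the cycles share antipodal pairs of vertices, in a tree-like pattern.
No additional edges are needed then, and every spanning structure of this kind is optimal (Section~\ref{sec:rings}).

To find such a structure, we map $\Z_2^n$ linearly onto a much smaller group~$\Gamma$, so that $Q_n$ is mapped to a hypercube of polylogarithmic dimension whose vertices are blown up to cliques.
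A closed walk in~$\Gamma$ lifts to an isometric path between antipodal vertices as soon as it uses each generator the right number of times, and the cliques allow us to adjust these numbers.
In this way we can cover $\Gamma$, even after deleting a sparse set (Section~\ref{sec:quotient}).

Lifting this cover leaves two problems.
The lift has exponentially many components, and as $n-1$ need not divide $|\Gamma|-1$, exponentially many vertices may remain uncovered.
We solve both by the absorbing method, which was systematized by R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS06}.
Exchanging two consecutive directions of a path changes just one of its vertices.
A chain of such switches, which we call a wire, can therefore move an uncovered vertex across the hypercube (Section~\ref{sec:absorber}).
Local switches of a similar kind are common in absorbing arguments; see for instance~\cite{Mon23}.
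All translates of a wire can be operated independently.
Using only polynomially many wires and their translates, we move the uncovered vertices to places where they form further paths and cycles, and these cycles join the components (Section~\ref{sec:proof}).

\section{Venn diagrams from isometric paths}
\label{sec:rings}

\subsection{Preliminaries}

The \emph{weight}~$|x|$ of $x\in\Z_2^n$ is its number of 1s, and the \emph{parity} of~$x$ is that of~$|x|$.
We write $\one$ for the all-1 vector and $\ol{x}\ass x+\one$ for the vertex \emph{antipodal} to~$x$.
Linear spans are denoted by $\langle\cdot\rangle$, and $X+w$ is the translate of a subgraph~$X$ by a vector~$w$.
A path in~$Q_n$ is \emph{isometric} if its edges have pairwise different directions.

We use McDiarmid's inequality~\cite{McD89}: if $f$ is a function of $N$ independent random variables, and changing one of them changes $f$ by at most~$c$, then
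\begin{equation}
\label{eq:mcd}
\Pr\big(|f-\mathbb{E}f|\ge s\big)\le 2\exp\big(-2s^2/(Nc^2)\big)\quad\text{for all } s>0.
\end{equation}
From now on $n$ is sufficiently large, and all constants hidden in $O(\cdot)$ are absolute.

\subsection{Links, forks and rings}

A \emph{pole} is a pair $\{p,\ol{p}\}$ of antipodal vertices.
Our graphs consist of three kinds of pieces.
\begin{itemize}[leftmargin=6mm]
\item A \emph{link} with \emph{root}~$p$ is an isometric path from~$p$ to~$\ol{p}$.
\item A \emph{fork} with root~$p$ is the union of two links with root~$p$ that have the same first edge, and apart from this edge share only the vertex~$\ol{p}$.
\item A \emph{ring} between distinct poles $\{p,\ol{p}\}$ and $\{p',\ol{p'}\}$ is a cycle composed of four isometric paths, from $p$ to~$p'$, from $p'$ to~$\ol{p}$, from $\ol{p}$ to~$\ol{p'}$, and from $\ol{p'}$ to~$p$.
\end{itemize}
The \emph{inner} vertices of a piece are those outside the one or two poles named in its definition.
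A link has $n-1$ inner vertices and $n$ edges, a fork has $2n-3$ inner vertices and $2n-1$ edges, and a ring has $2n-4$ inner vertices and $2n$ edges.

A \emph{ring tree} is obtained from a tree whose nodes are distinct poles by replacing each edge by a ring between its ends.
We require that no inner vertex of a ring lies on another ring or in one of these poles.

\begin{lemma}
\label{lem:assemble}
Let $H$ be a spanning subgraph of~$Q_n$ that consists of a ring tree together with links and forks whose roots lie in poles of the ring tree.
Suppose that no inner vertex of a piece lies on another piece, and that there are at most $n-2$ forks.
Then there is an $n$-Venn diagram with exactly $L_n$ crossings.
\end{lemma}

\begin{proof}
To see that $H$ is planar, add an auxiliary edge $p\ol{p}$ for each pole of the ring tree.
With their auxiliary edges, a link becomes a cycle, a fork becomes a union of three internally disjoint paths with the same ends, and a ring becomes a subdivision of~$K_4$.
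The whole graph is built by repeatedly gluing one of these planar graphs to the previous ones along a single edge, and this preserves planarity.

Now fix a half-cube~$D$.
It contains exactly one vertex of each pole.
An isometric path has at most one edge between~$D$ and its complement.
Thus each of its vertices in~$D$ is connected within~$D$ to one of its ends, and if both ends lie in~$D$, then so does the entire path.
By the first fact, every vertex of~$D$ is connected in~$H[D]$ to a vertex of a pole.
By the second fact, if two poles are joined by a ring, then their vertices in~$D$ are connected in~$H[D]$.
Hence $H[D]$ is connected.

Suppose that there are $r$ rings, $s$ links and $\delta$ forks.
Then
\[ 2^n=2(r+1)+(2n-4)r+(n-1)s+(2n-3)\delta \quad\text{and}\quad |E(H)|=2nr+ns+(2n-1)\delta. \]
Lemma~\ref{lem:dual} gives a diagram with $F=2r+s+2\delta$ crossings, and the first equation says that $(n-1)F=2^n-2+\delta$.
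As $0\le\delta\le n-2$, we obtain $F=L_n$.
\end{proof}

\section{A linear quotient of the hypercube}
\label{sec:quotient}

\subsection{The quotient map}

Let $\lambda\ass\lceil\log_2 n\rceil$, let $m$ be the power of~2 with $\lambda^9\le m<2\lambda^9$, and put
\[ q\ass m^8 \quad\text{and}\quad B\ass\lfloor n/m^3\rfloor. \]
Note that $m$ and~$q$ are polylogarithmic in~$n$, whereas $2^m$ is superpolynomial.
Let $A$ be a vector space over~$\Z_2$ with $q$ elements, and let $\Gamma\ass\Z_2^m\times A$.
We call the elements of~$\Gamma$ \emph{points} and the elements of~$\Z_2^m$ \emph{cells}, and we say that the point $(y,a)$ lies in the cell~$y$.
The word vertex is reserved for~$Q_n$.
Define
\[ S_0\ass\{0\}\times(A\setminus\{0\}),\quad N_0\ass n-2mB,\qquad S_i\ass\{e_i\}\times A,\quad N_i\ass 2B\quad\text{for } i\in[m], \]
and $S\ass S_0\cup\dots\cup S_m$.

Choose positive integers $n_\gamma$ for $\gamma\in S$ such that
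\[ \sum_{\gamma\in S_i}n_\gamma=N_i \quad\text{and}\quad n_\gamma=N_i/|S_i|+O(1)\quad\text{for all } 0\le i\le m \text{ and }\gamma\in S_i. \]
We take all of them even, except that for odd~$n$ we take $n_\gamma$ odd for exactly three elements of~$S_0$, whose sum is~0.
Let $\varphi\colon\Z_2^n\to\Gamma$ be a linear map that sends exactly $n_\gamma$ unit vectors to~$\gamma$, for every $\gamma\in S$.
A direction~$j$ and its unit vector have \emph{type}~$i$ if $\varphi(e_j)\in S_i$.
The map~$\varphi$ is surjective, and its kernel~$K$ contains~$\one$, because $\sum_{\gamma}n_\gamma\gamma=0$.

\begin{lemma}
\label{lem:basis}
The space~$K$ has a basis $\one,b_1,\dots,b_d$ with $|b_i|\in\{2,3\}$ for all $i\in[d]$ and $|b_d|=3$.
\end{lemma}

\begin{proof}
Let $x\in K\setminus\{0\}$.
Its support has at least two elements, and for every $i\in[m]$ it contains an even number of directions of type~$i$.
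So it contains two directions $j\ne j'$ of the same type.
Then $\varphi(e_j+e_{j'})\in S_0\cup\{0\}$, so $K$ contains $e_j+e_{j'}$ or a vector $e_j+e_{j'}+e_{j''}$ of weight~3.
Adding this vector to~$x$ lowers the weight.
Hence $K$ is spanned by its vectors of weight~2 and~3.
It contains a vector of weight~3, as $S_0$ has three elements with sum~0, and we extend this vector and~$\one$ to a basis.
\end{proof}

In particular, every fiber of~$\varphi$ contains vertices of both parities.

\subsection{Balanced walks}

A sequence of points $z_0,z_1,\dots,z_n=z_0$ is a \emph{balanced walk} if every $\gamma\in S$ occurs exactly $n_\gamma$ times among its \emph{differences} $z_{t-1}+z_t$.
Its steps can then be labeled bijectively by the directions in~$[n]$ so that the step labeled~$j$ has difference~$\varphi(e_j)$.
Following these directions from any $p\in\varphi^{-1}(z_0)$ gives a link with root~$p$, which we call a \emph{lift} of the walk.
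If $\varphi$ maps a given isometric path to an initial segment of the walk, then we can choose a lift that begins with this path.

A \emph{cell walk} is a sequence of cells in which each step either changes one coordinate $i\in[m]$, and then has \emph{type}~$i$, or stays in the same cell, and then has \emph{type}~0.
A closed cell walk is \emph{admissible} if for every $0\le i\le m$ it has exactly $N_i$ steps of type~$i$, and at least $n^{0.9}$ triples of consecutive steps of types $(i,0,0)$.
These triples may overlap.
An admissible walk has length~$n$, and we regard it as a cyclic sequence of $n$ \emph{positions}.
The next lemma turns admissible walks into balanced ones.

\begin{lemma}
\label{lem:balance}
Let $U\subseteq\Gamma$, and call a cell \emph{busy} if it contains a point of~$U$.
Consider at most $|\Gamma|$ admissible cell walks.
Suppose that some of their positions are \emph{fixed}, that is, have been assigned a point of~$U$ in their cell, where consecutive fixed positions have different points.
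Suppose also that
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item in each cell, the total number of unfixed positions is at most the number of points outside~$U$;
\item each walk has at most $n^{1/2}$ positions in busy cells.
\end{enumerate}
Then we can assign to each unfixed position a point of $\Gamma\setminus U$ in its cell, using no point twice, so that all walks become balanced.
\end{lemma}

\begin{proof}
Independently for each cell, choose a uniformly random injection from its unfixed positions to its points outside~$U$.
Consecutive positions receive different points, so every step of type~$i$ has its difference in~$S_i$.
If neither end of the step lies in a busy cell, then the difference is uniform on~$S_i$.
Therefore, in each walk the expected number of steps with difference~$\gamma$ is $n_\gamma+O(n^{1/2})$.

Call $(\gamma,\xi,\beta)\in S\times S_0\times S_0$ a \emph{pattern} if the four points $0$, $\gamma$, $\gamma+\xi$, $\gamma+\xi+\beta$ are distinct.
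An \emph{occurrence} of this pattern consists of three consecutive steps with these differences, none of whose four positions lies in a busy cell.
If $\gamma\in S_i$, then three consecutive steps of types $(i,0,0)$ that avoid the busy cells form an occurrence with probability at least~$q^{-3}$.
So in each walk the expected number of occurrences is at least $(n^{0.9}-4n^{1/2})q^{-3}\ge 2n^{0.8}$.

Each of these counts depends on at most $n$ of the injections, and changing one injection changes it by at most~$4q$.
By~\eqref{eq:mcd}, it deviates from its mean by $n^{0.6}$ or more with probability at most $2\exp(-n^{0.2}/(8q^2))$.
There are at most $2|S|^3|\Gamma|=\exp(O(\lambda^9))$ counts, so we can fix an outcome without such a deviation.
Then every walk has at least $n^{0.8}$ occurrences of every pattern.
If a walk has $c_\gamma$ steps with difference~$\gamma$, then its \emph{surplus} and \emph{deficit} are the multisets that contain $\gamma$ exactly $\max\{c_\gamma-n_\gamma,0\}$ and $\max\{n_\gamma-c_\gamma,0\}$ times, respectively.
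They are disjoint, they have equally many members in each~$S_i$, and their size is at most $2n^{0.6}|S|\le n^{0.7}$.

We now correct each walk separately.
The two middle positions of an occurrence of $(\gamma,\xi,\beta)$ are unfixed and lie in the same cell.
Exchanging their points changes the three differences to
\[ (\gamma+\xi,\ \xi,\ \beta+\xi). \]
We call this a \emph{trade}.
It affects no other step and destroys at most five occurrences of patterns.

First suppose that for some $i\in[m]$ there are $\gamma\in S_i$ in the surplus and $\gamma'\in S_i$ in the deficit.
Put $\xi\ass\gamma+\gamma'$, take any $\beta\in S_0\setminus\{\xi\}$, and trade at an occurrence of $(\gamma,\xi,\beta)$.
The surplus loses one member in~$S_i$ and gains at most one member in~$S_0$.
We repeat this until surplus and deficit are contained in~$S_0$.

Surplus and deficit have the same sum, since $\sum_\gamma c_\gamma\gamma=0=\sum_\gamma n_\gamma\gamma$.
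If they are nonempty, their common size is therefore at least~2.
Take $\gamma'$ in the deficit.
We claim that the surplus has two members $\gamma,\beta$ with $\gamma+\beta\ne\gamma'$.
If the size is~2, this holds because the other member of the deficit is nonzero.
Otherwise, the three pairwise sums of any three members add up to~0, so they cannot all equal~$\gamma'$.
Now $0$, $\gamma$, $\gamma'$, $\gamma'+\beta$ are distinct, so $(\gamma,\gamma+\gamma',\beta)$ is a pattern.
A trade at this pattern replaces the differences $\gamma,\beta$ by $\gamma',\beta+\gamma+\gamma'\in S_0$, and so it reduces the size of the surplus.

After at most $2n^{0.7}$ trades in total the walk is balanced.
As $10n^{0.7}<n^{0.8}$, the required occurrences are available throughout.
\end{proof}

\subsection{Partition into ring trees}

We order the cells by a Gray code in which all directions appear frequently.
The following weak statement suffices; much better bounds are due to Bykov~\cite{Byk16}.
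The proof interleaves two Gray codes, an idea used in~\cite{GLN88,GG03}.

\begin{lemma}
\label{lem:gray}
For every power $k\ge 2$ of~2, the hypercube~$Q_k$ has a Hamiltonian cycle in which any $k^2$ consecutive edges include all $k$ directions.
\end{lemma}

\begin{proof}
This is clear for $k=2$.
Given such a cycle in~$Q_k$, of length $M\ass 2^k$, use it in both factors to identify the vertex set of~$Q_{2k}$ with $\Z_M\times\Z_M$.
Let $\mathsf{h}$ and~$\mathsf{v}$ be the steps $(1,0)$ and~$(0,1)$.
Starting at $(0,0)$, follow the word $(\mathsf{hv})^{M/2-1}\mathsf{hh}$ of length~$M$ exactly $M$ times.
Each repetition moves by $(M/2+1,M/2-1)$, so the walk is closed.
Consider the pair reached after $aM+s$ steps, where $0\le a,s<M$.
The sum of its entries determines~$s$, and its first entry then determines~$a$, because $M/2+1$ is odd.
So the walk is a Hamiltonian cycle.
Any four consecutive steps include both $\mathsf{h}$ and~$\mathsf{v}$, and hence any $(2k)^2$ consecutive steps include $k^2$ consecutive steps in each factor.
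\end{proof}

We fix such a cycle~$C$ in~$Q_m$ for the rest of the paper.
In the next lemma, $U$ is the set reserved for the absorber, and $P$ is the set of points where the absorber will be attached.

\begin{lemma}
\label{lem:cover}
Let $U,P\subseteq\Gamma$ be disjoint sets with $|\Gamma\setminus U|\equiv 1\pmod{n-1}$.
Suppose that any $n$ consecutive cells of~$C$ contain at most $q/4$ points of~$U$ and at most one point of~$P$.
Then there is a ring tree $H_0=H_0+\one$ whose translates $H_0+w$, $w\in K/\langle\one\rangle$, partition $\varphi^{-1}(\Gamma\setminus U)$, and such that every vertex of $\varphi^{-1}(P)$ lies in a pole of one of these translates.
\end{lemma}

\begin{proof}
Put $\ell\ass n-1$.
List the points of $\Gamma\setminus U$ as $z_0,z_1,\dots,z_{T\ell}$, cell by cell along~$C$.
Every cell contributes at least $3q/4$ points, at most one of them in~$P$, so we may assume that all points of~$P$ have odd index.
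We define sets $Y_0,\dots,Y_{T-1}$ of $n$ points each.
For even $t\le T-2$, the set~$Y_t$ consists of~$z_{t\ell}$ and all~$z_s$ with $t\ell<s\le(t+2)\ell$ and $s$ even, and $Y_{t+1}$ consists of~$z_{t\ell}$ and all~$z_s$ in the same range with $s$ odd.
If $t=T-1$ is even, then $Y_t\ass\{z_{t\ell},\dots,z_{T\ell}\}$.

In each set we \emph{mark} two points.
One is its first point.
For even $t\le T-2$, the other marked point of~$Y_t$ is~$z_{(t+2)\ell}$.
In each remaining set it is the point of~$P$ if there is one, and an arbitrary further point if not.
Each set meets an interval of at most $n$ cells of~$C$, so all points of~$P$ are marked.
Every unmarked point of $\Gamma\setminus U$ lies in exactly one set, and if we regard each set as an edge between its two marked points, then we obtain a tree.

Consider one set~$Y_t$, and let $y_0,\dots,y_k$ be the consecutive cells that it meets.
It has at least $q/3$ points in each of $y_1,\dots,y_{k-1}$, so $n/q-1\le k\le 3n/q+1$.
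We construct an admissible cell walk whose number of positions in every cell equals the number of points of~$Y_t$ in that cell.
Each direction $i\in[m]$ occurs at most $k\le B$ times on the path $y_0,\dots,y_k$, and by Lemma~\ref{lem:gray} it occurs at least $\lfloor(k-2)/m^2\rfloor\ge n/(2qm^2)$ times on the path $y_1,\dots,y_{k-1}$.
Hence we can give the edges $y_{a-1}y_a$ integer weights~$\mu_a$, with
\[ \mu_1=\mu_k=1 \quad\text{and}\quad 1\le\mu_a\le\lceil 2qm^2B/n\rceil\le 2q/m, \]
such that the edges of each direction have total weight~$B$.
Replace every edge $y_{a-1}y_a$ by $2\mu_a$ parallel edges and take an Euler tour.
It visits $y_0$ and~$y_k$ once, and each other cell at most $4q/m$ times.
Insert three steps of type~0 at every visit to $y_1,\dots,y_{k-1}$.
As $16q/m\le q/3$, no cell has too many positions, and we insert further steps of type~0 until each cell has the desired number.
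The resulting closed walk has length~$n$, and it has $2B$ steps of each type $i\in[m]$.
At least $2B-2\ge n^{0.9}$ of them are followed by three steps of type~0, so the walk is admissible.
We fix two of its positions, in the appropriate cells, to the marked points of~$Y_t$.

Apply Lemma~\ref{lem:balance} to these $T$ walks, with $U$ enlarged by all marked points.
Condition~(i) holds with equality.
The cells of one walk contain at most $q/4$ points of~$U$, and they meet at most six of the sets~$Y_t$, so they contain at most twelve marked points.
Thus the walk has at most $(q/4+12)q\le n^{1/2}$ positions in busy cells, which is condition~(ii).
We obtain balanced walks $Z_0,\dots,Z_{T-1}$, where $Z_t$ visits the two marked points of~$Y_t$ once each and no other marked point, and every unmarked point of $\Gamma\setminus U$ is visited exactly once in total.

Choose a pole in $\varphi^{-1}(z_0)$, and process $Z_0,\dots,Z_{T-1}$ in this order.
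When we reach~$Z_t$, a pole $\{p,\ol{p}\}$ has been chosen over its first marked point, and none over the second.
Start $Z_t$ at the first marked point and lift it to a link~$X$ with root~$p$.
Let $p'$ be the vertex of~$X$ over the second marked point, and choose the pole $\{p',\ol{p'}\}$ there.
Then $X\cup(X+\one)$ is a ring between the two poles.
These rings form a ring tree~$H_0$ whose vertex set consists of exactly one antipodal pair from each fiber over $\Gamma\setminus U$.
As the fibers are cosets of~$K$, the lemma follows.
\end{proof}

\section{Absorber construction}
\label{sec:absorber}

\subsection{Sparse routes}

To apply Lemma~\ref{lem:cover}, we have to spread the absorber thinly along~$C$.
We measure the \emph{distance} between cells in the graph that joins two cells if they are adjacent in~$Q_m$ or at most $n$ steps apart on~$C$.
A ball of radius~$R$ in this graph has at most $(3n)^R$ cells.
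The distance between two points is the distance between their cells.
A multiset of cells or points is \emph{$(\Lambda,R)$-sparse} if every ball of radius~$R$ contains at most $\Lambda$ of its members.

The \emph{leg} from a cell~$y$ to a cell~$y'$ consists of the cells
\begin{equation}
\label{eq:leg}
(y'_1,\dots,y'_{i-1},\varepsilon,y_{i+1},\dots,y_m),\qquad i\in[m],\ \varepsilon\in\Z_2.
\end{equation}
A cell walk from~$y$ to~$y'$ stays in this leg if its nonzero types appear in nondecreasing order.
A \emph{route} with $k$ legs is a sequence of cells $y^0,\dots,y^k$, together with the legs from $y^{a-1}$ to~$y^a$ for $a\in[k]$.
The legs with $1<a<k$ are its \emph{middle} legs.

In the three lemmas of this section, $R$ and~$\Lambda$ are integers with
\[ \lambda\le R\le\lambda^5 \quad\text{and}\quad \Lambda\ge 1. \]

\begin{lemma}
\label{lem:route}
Let $3\le k\le n$, and let $U$ be a set of at most $n^6$ points.
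Consider a list of at most $n^5$ pairs of cells whose entries form a $(\Lambda,\lambda^2R)$-sparse multiset.
Then we can join the two cells of each pair by a route with $k$ legs such that
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item every ball of radius~$R$ meets at most $\Lambda+2$ legs in total;
\item every middle leg has distance more than~$2R$ from~$U$ and from the middle legs of all other routes.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the cells $y^1,\dots,y^{k-1}$ of all routes independently and uniformly at random, and call these random variables \emph{stations}.
View each of the $2m$ expressions~\eqref{eq:leg} of a leg as a random cell.
We call it \emph{free} if at least $r\ass\lambda^2R/2$ of its coordinates are copied from stations.
All cells of middle legs are free, since $m-1\ge r$.
A cell that is not free belongs to a first or last leg, and it has distance at most $r+1$ from the prescribed end of that leg.

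A free cell takes any given value with probability at most~$2^{-r}$.
So the probability that it lies within distance~$2R$ of a given cell, or of a random cell independent of it, is at most
\[ (3n)^{2R}2^{-r}\le 2^{R(2\lambda+4-\lambda^2/2)}=n^{-\omega(1)}. \]
By a union bound over polynomially many events, there is an outcome in which all free cells have distance more than~$2R$ from~$U$, and any two free cells whose legs have no station in common have distance more than~$2R$.
This gives~(ii).

Now consider a ball of radius~$R$.
The legs that have a free cell in it pairwise share a station, so there are at most two of them.
Any other leg that meets the ball has its prescribed end in the concentric ball of radius $R+r+1\le\lambda^2R$, so there are at most $\Lambda$ such legs.
This gives~(i).
\end{proof}

\subsection{Extending short paths to links}

A \emph{stub} is an isometric path in~$Q_n$ with at most three edges, possibly none, and with a specified first vertex~$p$.
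If we extend it to a link with root~$p$, then the added vertices other than~$\ol{p}$ are called \emph{new}.
The word \emph{image} always refers to the map~$\varphi$.

\begin{lemma}
\label{lem:extend}
Let $\Lambda\le m^{9/2}$, and let $U$ be a $(\Lambda,\lambda^2R)$-sparse set of at most $n^6$ points.
Consider a list of at most $n^5$ stubs whose images lie in~$U$, such that the images of their first vertices form a $(\Lambda,\lambda^2R)$-sparse multiset.
Then the stubs can be extended to links such that the images of all new vertices are distinct, lie outside~$U$, and form an $(O(\Lambda m^3),R)$-sparse set.
Moreover, we can select one new vertex on each link so that the images of the selected vertices have distance more than~$2R$ from each other and from~$U$.
\end{lemma}

\begin{proof}
For each stub take the pair $(y,y)$, where $y$ is the cell of the image of its first vertex.
Apply Lemma~\ref{lem:route} to these pairs, with $k\ass B-3$ and with $2\Lambda$ in place of~$\Lambda$.
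We turn each route into an admissible cell walk.

The walk begins with a \emph{prefix}.
It follows the cells of the image of the stub, returns to~$y$ the same way, and then goes back and forth between~$y$ and its neighbors in~$Q_m$ until each type $i\in[m]$ has been used exactly six times.
The prefix has at most $6m+6$ steps and stays within distance~3 of~$y$.

The walk then traverses the legs of the route.
In each leg it treats $i=1,\dots,m$ in turn.
It makes two steps of type~$i$ if the ends of the leg agree in coordinate~$i$, and one or three steps of type~$i$ otherwise.
As the route is closed, the second case arises for an even number of legs, and we make one step in half of them and three steps in the other half.
In total there are now $6+2(B-3)=N_i$ steps of type~$i$.
Insert three steps of type~0 after each step made in the legs.
The length is now at most $8mB+6\le n$, and we bring it to~$n$ by distributing further steps of type~0 evenly over the legs.
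The resulting walk is admissible, and it makes $O(m^3)$ steps in each leg.

Fix the initial positions of each walk to the images of the vertices of its stub.
By Lemma~\ref{lem:route}~(i), and as a ball of radius~$R$ meets at most $\Lambda$ prefixes, every such ball contains $O(\Lambda m^3)$ positions in total.
This is less than $q-\Lambda$, so condition~(i) of Lemma~\ref{lem:balance} holds.
The middle legs avoid the busy cells, so each walk has $O(m^3)$ positions in busy cells, and condition~(ii) holds as well.
Lemma~\ref{lem:balance} yields balanced walks, which we lift to links that begin with the given stubs.
On each link we select a vertex whose position belongs to a middle leg, and Lemma~\ref{lem:route}~(ii) gives the last claim.
\end{proof}

\subsection{Wires}

A \emph{wire} from~$v$ to~$v'$ consists of vertices $v=v_0,v_1,\dots,v_s=v'$ with $|v_{t-1}+v_t|=2$ for all $t\in[s]$, called its \emph{joints}, together with the two common neighbors $a_t,a'_t$ of $v_{t-1}$ and~$v_t$ for each $t\in[s]$.
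In other words, it is a chain of 4-cycles.
Its vertices other than $v_0$ and~$v_s$ are called \emph{new}.

\begin{lemma}
\label{lem:wire}
Let $\Lambda\le m^{9/2}$, and let $U$ be a $(\Lambda,\lambda^2R)$-sparse set of at most $n^6$ points.
Consider a list of at most $n^5$ pairs $(v,v')$ of vertices in $\varphi^{-1}(U)$, where $v$ and~$v'$ have the same parity, and each point of~$U$ is the image of at most two entries.
Then we can join each pair by a wire with $O(nm)$ vertices, such that the images of all new vertices are distinct, lie outside~$U$, and form an $(O(\Lambda m),R)$-sparse set.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:route} to the cells of $\varphi(v)$ and~$\varphi(v')$ for all pairs, with $k\ass n$ and with $2\Lambda$ in place of~$\Lambda$.
Fix a pair $(v,v')$, and traverse each leg of its route as follows.
For $i=1,\dots,m$, make two steps of type~$i$ if the ends of the leg agree in coordinate~$i$, and one otherwise.
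After each of these steps, make one step of type~0.
This gives a cell walk of even length $2r=O(nm)$ in which every type occurs at least $n$ times.

For $i\in[m]$, the number of steps of type~$i$ has the same parity as the number of directions of type~$i$ in the support of $v+v'$.
The same holds for $i=0$, because $2r$ and $|v+v'|$ are even.
Label one step of the appropriate type by each direction in this support.
For every~$i$, an even number of steps of type~$i$ remain, and we label all of them by one arbitrary direction of type~$i$.
Following the labels gives a walk $v=u_0,u_1,\dots,u_{2r}=v'$ in~$Q_n$.
Consecutive steps have different types, so
\begin{equation}
\label{eq:three}
\varphi(u_{t-1}),\ \varphi(u_t),\ \varphi(u_{t+1}) \text{ are distinct for all } 0<t<2r.
\end{equation}

Let $h_0,\dots,h_{r+1}$ be unit vectors of type~0, which we treat as variables to be chosen later; each pair has its own variables.
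Define
\[ o_{2a}\ass h_a+h_{a+1}\quad(0\le a\le r) \qquad\text{and}\qquad o_{2a+1}\ass h_a+h_{a+1}+h_{a+2}\quad(0\le a<r), \]
so that $o_{t-1}+o_t$ is always a single variable.
The joints of our wire are
\[ u_0,\quad u_0+o_0,\quad u_1+o_1,\quad\dots,\quad u_{2r}+o_{2r},\quad u_{2r}, \]
and its remaining vertices are
\[ u_0+h_0,\quad u_0+h_1,\qquad u_{t-1}+o_t,\quad u_t+o_{t-1}\quad(t\in[2r]),\qquad u_{2r}+h_r,\quad u_{2r}+h_{r+1}. \]
Provided that the new vertices have distinct images outside~$U$, this is indeed a wire.

Each new vertex is the sum of some~$u_t$ and a nonempty set of variables, and its image lies in the cell of~$\varphi(u_t)$, however the variables are chosen.
Each index~$t$ gives rise to at most four new vertices, and each leg has $O(m)$ steps.
So Lemma~\ref{lem:route}~(i) gives the claimed sparsity.

It remains to prevent the image of a new vertex from coinciding with a point of~$U$, or with the image of another new vertex, in the same cell.
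Each such coincidence is a linear equation in the images of the variables.
Two new vertices with the same set of variables are among $u_{t-1}+o_t$, $u_t+o_t$, $u_{t+1}+o_t$ for some~$t$, and their images differ by~\eqref{eq:three}.
In every other equation, some variable does not cancel.
A variable appears in $O(1)$ new vertices, and hence in $O(\Lambda m)$ equations.
Choose the variables one at a time.
Each equation in which the current variable is the last one to be chosen forbids one value for its image.
There are $|S_0|=q-1$ possible values and only $O(\Lambda m)$ forbidden ones, so all equations can be avoided.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Take the basis from Lemma~\ref{lem:basis}, and define
\[ K_i\ass\langle\one,b_{i+1},\dots,b_d\rangle\quad\text{for } 0\le i\le d, \]
so that $K_0=K$ and $K_d=\{0,\one\}$.
Let $\rho$ be the integer with
\begin{equation}
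\label{eq:rho}
n^2\le\rho<n^2+n-1 \quad\text{and}\quad \rho\equiv|\Gamma|-1\pmod{n-1}.
\end{equation}
We will use $\rho$ wires, and each of their translates under~$K$ will supply one uncovered vertex.
Accordingly, we call the elements of $[\rho]\times K$ \emph{tokens}.
The parity of a token $(\tau,w)$ is that of~$w$.
For a subspace $K'\subseteq K$, a \emph{$K'$-class} is a set of tokens of the form $\{\tau\}\times(w+K')$.

We first decide how the tokens will be spent.
An \emph{$i$-connector} is a link whose root~$p$ is followed, after $|b_i|$ steps, by the vertex $p+b_i$.
Together with its antipodal copy it will form a ring, so we do not count $p+b_i$ as an inner vertex, and a connector has $n-2$ inner vertices.
A \emph{template} is a link, fork or $i$-connector, regarded only as an abstract graph with its root and inner vertices, together with a prescribed parity of the root.
This determines a parity for each of its vertices.

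\begin{lemma}
\label{lem:tokens}
There is a list of $O(n^2)$ disjoint templates, with a subspace $K_X\subseteq K$ for each template~$X$ and a token $(\tau_x,w_x)$ for each inner vertex~$x$ of~$X$, such that
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item $x$ and~$w_x$ have the same parity;
\item the classes $\{\tau_x\}\times(w_x+K_X)$, taken over all $X$ and~$x$, partition the set of tokens;
\item for every $i\in[d]$ there is exactly one $i$-connector~$X$, and it has $K_X=K_i$;
\item there are at most $n-2$ forks~$X$, and they have $K_X=\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed as in binary long division.
Initially the tokens form $\rho_0\ass\rho$ many $K_0$-classes.
For $i=1,\dots,d-1$, split each of the $\rho_{i-1}$ unused $K_{i-1}$-classes into two $K_i$-classes.
Give $n-2$ of these to the inner vertices of an $i$-connector.
Then repeatedly give $n-1$ of them to the inner vertices of a further link, until the number~$\rho_i$ of unused classes satisfies $n^2\le\rho_i<n^2+n-1$.
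All these templates get the subspace~$K_i$.
As $K_i$ contains the odd vector~$b_d$, we can choose a representative $(\tau_x,w_x)$ of the correct parity in each class.
There are fewer than $n$ rounds, and each creates $O(n)$ templates.

Now $4\rho_{d-1}$ tokens are unused, and half of them are even.
Take a $d$-connector, and give each of its inner vertices a $K_d$-class that contains a token of the correct parity, taking these classes from distinct unused $K_{d-1}$-classes.
This uses equally many even and odd tokens.
Indeed, if $n$ is odd, then each $K_d$-class contains one token of each parity.
If $n$ is even, then half of the inner vertices are even, since they are reached from the root after $1,2,4,5,\dots,n-1$ steps.

We can therefore list the remaining $N\ass 4\rho_{d-1}-2(n-2)$ tokens so that their parities alternate.
Choose $\delta\in\{0,\dots,n-2\}$ with $\delta\equiv-N\pmod{n-1}$.
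Then $N-(2n-3)\delta$ is positive and divisible by~$n-1$.
Cut the list into $\delta$ intervals of length $2n-3$ and $O(n)$ intervals of length $n-1$.
Take a fork for each interval of the first kind and a link for each interval of the second kind, all with the subspace~$\{0\}$.
In a link and in a fork, the numbers of even and odd inner vertices differ by at most~1, and changing the parity of the root exchanges these numbers.
So for a suitable parity of the root, the inner vertices can be matched to the tokens of the interval as required in~(i).
\end{proof}

We now put the parts together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix templates as in Lemma~\ref{lem:tokens}.
We construct a graph that satisfies the assumptions of Lemma~\ref{lem:assemble}.

\smallskip\noindent
\emph{Step 1: Embedding the templates.}
Choose one cell for each template, with pairwise distances more than~$3\lambda^7$.
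This can be done greedily, since $O(n^2)\cdot(3n)^{3\lambda^7}<2^m$.
For each template choose a root~$p$ of the prescribed parity whose image lies in its cell.
For a link, take the stub consisting of~$p$ alone.
For a fork, take an edge at~$p$ as a stub, and list it twice.
For an $i$-connector, take an isometric path from $p$ to~$p+b_i$.
The one or two interior vertices of this path have distinct images, which differ from $\varphi(p)=\varphi(p+b_i)$, as adjacent vertices never have the same image.

The set~$U_0$ of images of all stub vertices is $(4,\lambda^7)$-sparse, and so is the multiset of images of the first vertices.
Apply Lemma~\ref{lem:extend} with $R=\lambda^5$.
This realizes every template as a subgraph of~$Q_n$, with which we identify it from now on.
The roots and inner vertices of all templates have distinct images.
These images form an $(O(m^3),\lambda^5)$-sparse set~$U_1$ of size~$O(n^3)$.

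\smallskip\noindent
\emph{Step 2: Wires.}
For each $\tau\in[\rho]$, list the vertices $x+w_x$, where $x$ runs through the inner vertices of templates with $\tau_x=\tau$.
By Lemma~\ref{lem:tokens}~(i) and~(ii), these lists are nonempty and consist of even vertices.
All listed vertices have distinct images $\varphi(x+w_x)=\varphi(x)\in U_1$.
Apply Lemma~\ref{lem:wire}, with $U_1$ and $R=\lambda^3$, to all pairs of consecutive entries of the lists.
By concatenation we obtain wires $W_1,\dots,W_\rho$, where a wire may consist of a single joint, such that
\begin{equation}
\label{eq:joint}
x+w_x \text{ is a joint of } W_{\tau_x} \text{ for every inner vertex $x$ of a template.}
\end{equation}
The vertices of these wires and the roots of the templates have distinct images, which form an $(O(m^4),\lambda^3)$-sparse set $U_2\supseteq U_1$ of size $O(n^4m)$.
In particular, the translates $W_\tau+w$, one for each token $(\tau,w)$, are pairwise disjoint.

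\smallskip\noindent
\emph{Step 3: Switches.}
For each wire~$W_\tau$, with joints $v_0,\dots,v_s$, and each $t\in[s]$, take the stub $(a_t,v_t,a'_t)$.
Apply Lemma~\ref{lem:extend} to all these stubs, with $U_2$ and $R=\lambda$.
It gives a link from $a_t$ to~$\ol{a_t}$ with a selected vertex~$p$.
Replace the part of this link from $p$ to~$\ol{a_t}$ by its antipodal copy, which runs from $\ol{p}$ to~$a_t$ and has the same image.
We obtain a link with root~$\ol{p}$ on which $a_t,v_t,a'_t$ are consecutive inner vertices.
We call it the $t$th \emph{switch} of~$W_\tau$.
To \emph{flip} this switch means to replace $v_t$ by~$v_{t-1}$.
This exchanges two consecutive directions, so the result is again a link with the same root.

Let $P$ be the set of images of the roots of all templates and switches.
By Step~1 and the last part of Lemma~\ref{lem:extend}, its points have pairwise distances more than~1.
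Let $U$ consist of the images of the inner vertices of all (unflipped) switches and of the images of the first joints~$v_0$ of the $\rho$ wires.
All these images are distinct, and none lies in~$P$.
Hence $|U|\equiv\rho\pmod{n-1}$, and~\eqref{eq:rho} gives $|\Gamma\setminus U|\equiv 1\pmod{n-1}$.
Moreover, $U$ is $(O(m^7),\lambda)$-sparse.
Any $n$ consecutive cells of~$C$ have pairwise distances at most~1, so they contain at most one point of~$P$ and at most $O(m^7)\le q/4$ points of~$U$.
Lemma~\ref{lem:cover} thus partitions $\varphi^{-1}(\Gamma\setminus U)$ into ring trees $H_0+w$, $w\in K/\langle\one\rangle$, such that all vertices of $\varphi^{-1}(P)$ lie in poles.

\smallskip\noindent
\emph{Step 4: Covering the remaining vertices.}
To these ring trees we add the copies $X+w$ of every template~$X$, for all $w\in K_X$, and the translates of every switch by all $w\in K$.
Their roots lie in $\varphi^{-1}(P)$, and thus in poles.
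The inner vertices of the translated switches cover each vertex of $\varphi^{-1}(U)$ exactly once, except that they miss the first joint of each translated wire.

If $x$ is an inner vertex of~$X$ and $w\in K_X$, then by~\eqref{eq:joint} the vertex $x+w$ is a joint of $W_{\tau_x}+(w_x+w)$.
By Lemma~\ref{lem:tokens}~(ii), every translated wire arises in this way from exactly one choice of $X$, $x$ and~$w$.
Consider a translated wire with joints $v_0,\dots,v_s$, and let $v_c$ be the joint that is thus used by a copy of a template.
Flip the first $c$ switches of this translated wire.
Its switches now cover the joints $v_0,\dots,v_{c-1},v_{c+1},\dots,v_s$, and their other vertices are unchanged.
After doing this for all translated wires, the inner vertices of the added pieces partition $\varphi^{-1}(U)$.
Let $H$ be the resulting spanning subgraph of~$Q_n$.

\smallskip\noindent
\emph{Step 5: The rings form a tree.}
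Let $X$ be the $i$-connector, let $p$ be its root, and choose $c_i\in K$ such that $p$ lies in $H_0+c_i$.
Since $\one\in K_i$, the copies of~$X$ come in pairs $X+w$, $X+w+\one$.
Each pair forms a ring between a pole of $H_0+c_i+w$ and a pole of $H_0+c_i+w+b_i$.

Index the ring trees $H_0+w$ by the elements of $K/\langle\one\rangle$, a space with basis $b_1,\dots,b_d$.
We claim that after adding the rings that come from the connectors $1,\dots,i$, the ring trees indexed by each coset of $\langle b_1,\dots,b_i\rangle$ have merged into one ring tree, and that there are no rings between different cosets.
This is trivial for $i=0$.
For $i\ge 1$, each such coset contains exactly one element of $c_i+\langle b_{i+1},\dots,b_d\rangle$.
So it receives exactly one ring from the $i$-connector, and this ring joins the two cosets of $\langle b_1,\dots,b_{i-1}\rangle$ that it contains.
This proves the claim by induction.

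For $i=d$ we see that all rings of~$H$ form a single ring tree.
The other pieces of~$H$ are links and forks whose roots lie in its poles, and no inner vertex of a piece lies on another piece.
By Lemma~\ref{lem:tokens}~(iv) there are at most $n-2$ forks.
Lemma~\ref{lem:assemble} now gives an $n$-Venn diagram with exactly $L_n$ crossings.
\end{proof}

\section{Remarks and open problems}

\begin{itemize}[leftmargin=4mm]
\item
The conjecture of Bultena and Ruskey remains open for $8\le n<n_0$.
Our argument needs $q\ge(\log_2 n)^{72}$ to be smaller than a small power of~$n$, and we have not tried to optimize this.
Lemma~\ref{lem:assemble} and its proof, however, are valid for all $n\ge 3$, and they reduce the problem to a search in which planarity and connectivity are automatic.
Does $Q_8$ have a spanning subgraph as in this lemma?
It would lower the record of 40 crossings from~\cite{BGMV26} to $L_8=37$.

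\item
The diagrams in~\cite{BGMV26} are explicit, whereas Lemmas~\ref{lem:balance} and~\ref{lem:route} rely on random choices.
Is there a simple explicit construction of minimum Venn diagrams for infinitely many~$n$?

\item
For $n=3$ and $n=7$ there are minimum Venn diagrams with rotational symmetry~\cite{RW05}.
Are there such diagrams for larger primes~$n$ with $(n-1)\mid(2^n-2)$, for instance for $n=19$?
\end{itemize}

\end{document}
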